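# A short proof that pressureless steady Euler flows in the plane are shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tione proved that every $L^3_{\rm loc}$ solution of $\operatorname{div}(u\otimes u)=0$, $\operatorname{div}u=0$ in $\mathbb R^2$ is a shear flow. His proof combines the chain rule for rough planar vector fields with the developability theorem for the degenerate Monge–Ampère equation. We give a short elementary proof that uses neither. It works in $L^2_{\rm loc}$, the weakest class in which $u\otimes u$ is locally integrable. The same method shows that there is no nonzero $L^2$ solution in a disc with the slip boundary condition, which answers a question of Tione in the negative.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be open. We consider distributional solutions $u\in L^2_{\rm loc}(\Omega;\mathbb R^2)$ of

$$
\operatorname{div}(u\otimes u)=0,\qquad \operatorname{div}u=0. \tag{1}
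$$

Write $a^\perp=(-a_2,a_1)$. A *shear flow* is a field of the form $u(x)=g(a\cdot x)\,a^\perp$ with $a\in\mathbb R^2$ fixed. We say that $u$ satisfies the *slip condition* if its extension by zero, $\chi_\Omega u$, is locally integrable and divergence free in $\mathbb R^2$.

### Previous results

The best result we know for weak solutions of (1) is the main theorem of [11], which answers a question of Drivas and Isett.

**Theorem A (Tione).**

(i) *Let $\Omega$ be a domain such that $\mathbb R^2\setminus\overline\Omega$ has finitely many components and has boundary $\partial\Omega$. Suppose that $u$ solves (1) in $\Omega$ with the slip condition and that $\chi_\Omega u\in L^3_{\rm loc}(\mathbb R^2)$. Then $\chi_\Omega u$ solves (1) in $\mathbb R^2$.*

(ii) *Every solution $u\in L^3_{\rm loc}(\mathbb R^2)$ of (1) in $\mathbb R^2$ is a shear flow.*

(iii) *Every solution $u\in L^p(\mathbb R^2)$ of (1) in $\mathbb R^2$, with $2\le p<\infty$, is zero.*

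We know of no proof other than the original one. The core is (ii), which is deduced there from two substantial results.

- The first is a chain rule for divergence-free $L^p$ fields, which gives $\operatorname{div}\big(u\otimes u/(1+|u|^2)\big)=0$. It is proved in the appendix of [11] from the structure of almost every level set of a Sobolev function, following Alberti–Bianchini–Crippa [2], Bianchini–Gusev [3] and Gusev–Korobkov [5]. This step requires the exponent $3$.
- The second is the theorem of Kirchheim [7] and Pakzad [9] that Sobolev solutions of $\det D^2\varphi=0$ are developable.

Part (iii) uses a monotonicity formula in addition. Tione conjectured that the exponent $3$ is sharp, in the sense that for $p<3$ there is a nonzero $L^p$ solution in the unit disc with the slip condition [11, Open Question].

For steady Euler flows with pressure, related rigidity theorems hold under differentiability and non-stagnation assumptions. See Hamel–Nadirashvili [6] and Gui–Li–Xie–Xu [4].

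### What is new

We prove the following stronger form of (ii) by a direct argument.

**Theorem 1.** *Every solution $u\in L^2_{\rm loc}(\mathbb R^2;\mathbb R^2)$ of (1) in $\mathbb R^2$ is a shear flow.*

This also contains (iii), because a shear flow in $L^p(\mathbb R^2)$ with $p<\infty$ vanishes by Fubini's theorem.

The proof occupies Sections 2 and 3. It uses only textbook tools: mollification, the inverse function theorem, a smooth change of variables, Vitali's convergence theorem and Poincaré's inequality. No analysis of level sets, transport theory or developability theorem is needed.

Part (i) already has a short proof in [11], which we reproduce in Section 4. Sections 2–4 therefore give a complete proof of Theorem A. Section 5 is not needed for Theorem A. It removes the exponent $3$ from (i) as well.

**Theorem 2.** *Theorem A(i) holds with $L^2_{\rm loc}(\mathbb R^2)$ in place of $L^3_{\rm loc}(\mathbb R^2)$. In particular, the only $L^2$ solution of (1) in the unit disc with the slip condition is $u=0$.*

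Thus the question in [11] has a negative answer for every $p\in[2,3)$.

### The idea

As in [11], the equations provide potentials $\psi$ and $w$ with $\nabla\psi=u^\perp$ and $Dw=\nabla\psi\otimes\nabla\psi$. If the values of $w$ lie on a line, then $u$ is a shear flow. Otherwise, three of these values span a triangle.

The map $w$ is monotone, so it has invertible smooth approximations $w_k$. We use $y=w_k(x)$ as the independent variable. In this variable, the gradient of the mollified stream function tends to zero inside the triangle. This forces $\psi$ to be constant.

We borrow some classical devices for monotone maps: adding a multiple of the identity to gain invertibility (Minty [8]), and deriving local bounds from monotonicity (Rockafellar [10]; see also Alberti–Ambrosio [1]). Everything we need about them is proved below.

## 2. Potentials and mollification

For a symmetric matrix $A=\begin{pmatrix}a&b\\ b&d\end{pmatrix}$, write $\operatorname{cof}A=\begin{pmatrix}d&-b\\ -b&a\end{pmatrix}$. If $A$ is invertible, then $\operatorname{cof}A=(\det A)A^{-1}$.

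Let $U$ be the plane or a disc, and let $u\in L^2_{\rm loc}(U)$ solve (1) in $U$. The case of a disc is used only in Section 5.

Put $v=u^\perp$. By (1), the three fields $v$, $v_1v=-(u_2u)^\perp$ and $v_2v=(u_1u)^\perp$ are curl free. Hence there are $\psi\in W^{1,2}_{\rm loc}(U)$ and $w\in W^{1,1}_{\rm loc}(U;\mathbb R^2)$ with

$$
\nabla\psi=v,\qquad Dw=v\otimes v. \tag{2}
$$

Let $\rho_k\ge0$ be a standard mollifier at scale $1/k$, and set

$$
\psi_k=\rho_k*\psi,\qquad w_k(x)=(\rho_k*w)(x)+\frac xk,\qquad A_k=Dw_k,\qquad q_k=(\operatorname{cof}A_k)\nabla\psi_k .
$$

On any disc $B\Subset U$, these are defined and smooth for large $k$. The matrix $A_k=\rho_k*(v\otimes v)+I/k$ is symmetric and positive definite.

**Lemma 3.** *Let $B\Subset U$ be a disc.*

(a) *For all $x,x'\in B$,*

$$
|\psi_k(x)-\psi_k(x')|^2+\tfrac1k|x-x'|^2\le (x-x')\cdot\big(w_k(x)-w_k(x')\big). \tag{3}
$$

(b) *For every compact set $K\subset\mathbb R^2$,*

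$$
\int_{B\cap w_k^{-1}(K)}|q_k|\,dx\to0\qquad\text{as }k\to\infty .
$$

*Proof.* Jensen's inequality gives $(\xi\cdot\nabla\psi_k)^2\le\rho_k*\big[(\xi\cdot v)^2\big]$, that is,

$$
(\xi\cdot\nabla\psi_k)^2+\tfrac1k|\xi|^2\le \xi\cdot A_k\xi\qquad\text{for all }\xi\in\mathbb R^2. \tag{4}
$$

Take $\xi=x-x'$, integrate along the segment $x'+t\xi$, $0\le t\le1$, and apply Cauchy–Schwarz to the first term. This proves (a). In particular, $w_k$ is injective on $B$.

For (b), fix a point and choose an orthonormal basis in which $A_k=\operatorname{diag}(\alpha,\beta)$. Write $\nabla\psi_k=(s,t)$ in this basis. Then $q_k=(\beta s,\alpha t)$, and (4) gives $s^2\le\alpha$ and $t^2\le\beta$. Hence

$$
|q_k|^2\le\beta^2\alpha+\alpha^2\beta=\det A_k\,\operatorname{tr}A_k .
$$

Let $E_k=B\cap w_k^{-1}(K)$. Since $w_k$ is injective, $\int_{E_k}\det A_k\,dx=|w_k(E_k)|\le|K|$. By Cauchy–Schwarz, for every measurable $F\subset B$,

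$$
\int_F\chi_{E_k}|q_k|\,dx\le |K|^{1/2}\Big(\int_F\operatorname{tr}A_k\,dx\Big)^{1/2}.
$$

Now $\operatorname{tr}A_k=\rho_k*|u|^2+2/k$ converges in $L^1(B)$. The functions $\chi_{E_k}|q_k|$ are therefore uniformly integrable on $B$. Moreover, almost everywhere,

$$
q_k\to\operatorname{cof}(v\otimes v)\,v=(u\otimes u)\,u^\perp=0 .
$$

Vitali's convergence theorem gives (b). ∎

## 3. Proof of Theorem 1

Now let $U=\mathbb R^2$. Let $L$ be the set of points $x$ at which $\psi_k(x)\to\psi(x)$ and $w_k(x)\to w(x)$. Its complement has measure zero.

**Lemma 4.** *If $x_1,x_2,x_3\in L$ and the points $y_i=w(x_i)$ are not collinear, then $\psi(x_1)=\psi(x_2)=\psi(x_3)$.*

*Proof.* By (3), $|w_k(x)-w_k(x')|\ge|x-x'|/k$, so $w_k$ is injective and has closed image. The image is also open, since $\det A_k>0$. Thus $w_k$ is a diffeomorphism of $\mathbb R^2$, and we can define

$$
h_k=\psi_k\circ w_k^{-1}.
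$$

Put $y_i^k=w_k(x_i)$, so that $y_i^k\to y_i$. For $y\in\mathbb R^2$ and $x=w_k^{-1}(y)$, inequality (3) with $x'=x_i$ gives

$$
|h_k(y)-\psi_k(x_i)|^2+x\cdot(y_i^k-y)\le x_i\cdot(y_i^k-y),\qquad i=1,2,3. \tag{5}
$$

Let $T$ and $T_k$ be the open triangles with vertices $y_i$ and $y_i^k$ respectively.

*Step 1: $\nabla h_k\to0$ in $L^1_{\rm loc}(T)$.* Let $K\subset T$ be compact. There is $\delta>0$ such that $T_k$ contains the closed $\delta$-neighbourhood of $K$ for all large $k$.

Let $y\in K$ and $x=w_k^{-1}(y)$. The right side of (5) is at most a constant $C$ independent of $k$ and $y$. So $x\cdot(z-y)\le C$ when $z$ is a vertex of $T_k$, and hence for every $z\in T_k$. Maximizing over $|z-y|\le\delta$ gives $|x|\le C/\delta$.

The sets $w_k^{-1}(K)$ therefore lie in one fixed disc for large $k$. Changing variables and using Lemma 3(b), we obtain

$$
\int_K|\nabla h_k|\,dy=\int_{w_k^{-1}(K)}|A_k^{-1}\nabla\psi_k|\,\det A_k\,dx=\int_{w_k^{-1}(K)}|q_k|\,dx\to0 .
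$$

*Step 2: the values at the vertices.* Let $\lambda_i(y)$ and $\lambda_i^k(y)$ be the barycentric coordinates of $y$ with respect to $T$ and $T_k$. Then $\lambda_i^k\to\lambda_i$ locally uniformly, and $\lambda_i>0$ in $T$.

For $y\in T_k$, multiply (5) by $\lambda_i^k(y)$ and sum over $i$. Since $\sum_i\lambda_i^k(y)(y_i^k-y)=0$, the terms containing $x$ cancel:

$$
\sum_i\lambda_i^k(y)\,|h_k(y)-\psi_k(x_i)|^2\le\sum_i\lambda_i^k(y)\,x_i\cdot(y_i^k-y). \tag{6}
$$

In particular, on each compact subset of $T$, the functions $h_k$ are uniformly bounded for large $k$. By Step 1 and Poincaré's inequality, a subsequence converges almost everywhere in $T$ to a constant $c$. Passing to the limit in (6) gives

$$
\sum_i\lambda_i(y)\,|c-\psi(x_i)|^2\le\sum_i\lambda_i(y)\,x_i\cdot(y_i-y)
$$

for almost every $y\in T$, and so for every $y\in\overline T$ by continuity. At the vertex $y=y_j$ this reads $|c-\psi(x_j)|^2\le0$. Hence $\psi(x_j)=c$ for $j=1,2,3$. ∎

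*Proof of Theorem 1.* Suppose first that $w(L)$ lies on a line, so that $b\cdot w$ is almost everywhere constant for some unit vector $b$. By (2),

$$
(b\cdot\nabla\psi)^2=b\cdot\nabla(b\cdot w)=0 .
$$

Hence $\psi(x)=G(a\cdot x)$ with $a=b^\perp$ and $G\in W^{1,2}_{\rm loc}(\mathbb R)$. Then $u=-G'(a\cdot x)\,a^\perp$ is a shear flow.

Otherwise, fix $x_1,x_2,x_3\in L$ whose images under $w$ are not collinear. No point lies on all three lines that contain the sides of a triangle. So for each $x\in L$, the point $w(x)$ forms a non-collinear triple with two of the points $w(x_i)$. By Lemma 4, $\psi(x)=\psi(x_1)$. Thus $\psi$ is constant on $L$, and $u=0$. ∎

This proves parts (ii) and (iii) of Theorem A.

## 4. Extension by zero: proof of Theorem A(i)

The argument in this section is Tione's [11, §2.1], arranged so that it can be reused in Section 5.

Let $\Omega$ be as in Theorem A(i). We may assume $\Omega\ne\mathbb R^2$. Let $u$ solve (1) in $\Omega$ with the slip condition, and extend it by zero. For the moment, assume only that $u\in L^2_{\rm loc}(\mathbb R^2)$.

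By the slip condition, $u^\perp=\nabla\psi$ for some $\psi\in W^{1,2}_{\rm loc}(\mathbb R^2)$. On each of the finitely many components $V_j$ of $\mathbb R^2\setminus\overline\Omega$, the function $\psi$ equals a constant $c_j$. Let $Z$ be the finite set of these constants. The hypothesis on $\Omega$ gives $\partial\Omega\subset\bigcup_j\overline{V_j}$.

Consider the following two properties.

- **(P1)** The function $\psi$ has a continuous representative in $\Omega$, and $\operatorname{dist}(\psi(x),Z)\to0$ as $x\in\Omega$ tends to any point of $\partial\Omega$.
- **(P2)** For every $f\in C_c^\infty(\mathbb R)$, we have $\operatorname{div}\big(f(\psi)\,u\otimes u\big)=0$ in $\Omega$.

**Lemma 5.** *If (P1) and (P2) hold, then $u$ solves (1) in $\mathbb R^2$.*

*Proof.* Let $X\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ and $f\in C_c^\infty(\mathbb R\setminus Z)$. By (P1), the set $\{x\in\Omega\cap\operatorname{spt}X:\psi(x)\in\operatorname{spt}f\}$ is a compact subset of $\Omega$. Choose $\eta\in C_c^\infty(\Omega)$ equal to $1$ near this set. By (P2),

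$$
\int_\Omega f(\psi)\,u\cdot(DX)u\,dx=\int_\Omega f(\psi)\,u\cdot D(\eta X)u\,dx=0 .
$$

Let $f$ tend to $\chi_{\mathbb R\setminus Z}$ pointwise and boundedly. Since $\nabla\psi=0$ almost everywhere on $\psi^{-1}(Z)$, we obtain $\int u\cdot(DX)u\,dx=0$. ∎

*Proof of Theorem A(i).* If $u\in L^3_{\rm loc}(\mathbb R^2)$, then $\psi$ is continuous on $\mathbb R^2$ by Morrey's embedding. This gives (P1).

Let $X\in C_c^\infty(\Omega;\mathbb R^2)$. The field $f(\psi)X$ lies in $W^{1,3}$ and has compact support in $\Omega$. Since $u\otimes u\in L^{3/2}_{\rm loc}$, it is an admissible test field in (1). The term containing $f'$ vanishes because $u\cdot\nabla\psi=0$. This gives (P2), and Lemma 5 applies. ∎

The proof of Theorem A is complete.

## 5. Proof of Theorem 2

We keep the setting of Section 4 and verify (P1) and (P2) assuming only $u\in L^2_{\rm loc}(\mathbb R^2)$. In this section, $C$ denotes absolute constants.

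**An interior estimate.** Take concentric discs $B_r\subset B_{2r}\subset B_{3r}\subset\Omega$, and apply Section 2 with $U=B_{3r}$ and the given $\psi$. Let $m_k$ be the mean of $w_k$ over $B_{2r}$. For $x\in B_r$ and $|z|<r$, inequality (3) gives

$$
(w_k(x)-m_k)\cdot z\le (w_k(x+z)-m_k)\cdot z\le r\,|w_k(x+z)-m_k| .
$$

Integrate the positive part of the left side over $|z|<r$. Using Poincaré's inequality and $|A_k|\le\operatorname{tr}A_k$, we get

$$
\tfrac23r^3\,|w_k(x)-m_k|\le r\int_{B_{2r}}|w_k-m_k|\le Cr^2\int_{B_{2r}}\operatorname{tr}A_k . \tag{7}
$$

Insert this bound in (3) and let $k\to\infty$. It follows that $\psi$ has a continuous representative in $\Omega$, and that

$$
|\psi(x)-\psi(x')|^2\le C\,\frac{|x-x'|}{r}\int_{B_{2r}}|u|^2\qquad\text{for all }x,x'\in B_r . \tag{8}
$$

**Proof of (P2).** The sequence $m_k$ converges, so by (7) the sets $w_k(B_r)$ lie in one fixed compact set. Lemma 3(b) then gives $q_k\to0$ in $L^1(B_r)$. The matrix field $\operatorname{cof}A_k=\rho_k*(u\otimes u)+I/k$ is divergence free in $B_r$, so

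$$
\operatorname{div}\big(f(\psi_k)\operatorname{cof}A_k\big)=f'(\psi_k)\,q_k\to0\qquad\text{in }L^1(B_r).
$$

Also $f(\psi_k)\operatorname{cof}A_k\to f(\psi)\,u\otimes u$ in $L^1(B_r)$. Such discs $B_r$ cover $\Omega$, and (P2) follows.

**Proof of (P1).** It remains to check the behaviour at the boundary. We use the classical Courant–Lebesgue device of averaging over circles.

Let $x\in\Omega$, let $z$ be a nearest point of $\partial\Omega$, and write $|x-z|=3r$. Then $B_{3r}(x)\subset\Omega$, and $z\in\overline{V_j}$ for some $j$. Assume that $x$ is so close to $\partial\Omega$ that $8r<\min_i\operatorname{diam}V_i$.

The set $V_j$ is connected, accumulates at $z$, and is not contained in $\overline{B_{4r}(z)}$. Hence it meets every circle $\partial B_s(z)$ with $2r<s<4r$. Each of these circles also meets $B_r(x)$. Since $V_j$ and $B_r(x)$ are open, both intersections contain arcs.

For almost every such $s$, the restriction of $\psi$ to the circle is a $W^{1,1}$ function whose derivative is bounded in modulus by $|u|$. Therefore

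$$
\inf_{B_r(x)}|\psi-c_j|\le\int_{\partial B_s(z)}|u|\,d\mathcal H^1 .
$$

Averaging over $s\in(2r,4r)$ and applying Cauchy–Schwarz bounds the left side by $C\|u\|_{L^2(B_{4r}(z))}$. Together with (8), this gives

$$
\operatorname{dist}(\psi(x),Z)\le C\,\|u\|_{L^2(B_{7r}(x))}.
$$

As $x$ tends to a point of $\partial\Omega$, we have $r\to0$, and the right side tends to zero. This proves (P1).

By Lemma 5, $\chi_\Omega u$ solves (1) in $\mathbb R^2$. If $\Omega$ is the unit disc and $u\in L^2(\Omega)$, then Theorem 1 shows that $\chi_\Omega u$ is a shear flow. It has compact support, so it is zero. ∎
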